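\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}

\title{Comparing rational series when runs are used as pebbles}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Runs}{\mathsf{Runs}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\Unb}{\mathsf{Unb}}
\newcommand{\hi}{\mathsf{high}}
\newcommand{\lo}{\mathsf{low}}

\begin{document}
\maketitle

\begin{abstract}
A rational series over $\Nat$ is computed by a pebble transducer exactly when it is bounded by a polynomial in the length of the input. We show that this remains true when the length is replaced by an arbitrary rational series $g$. A rational series $f$ is bounded by a polynomial in $g$ if and only if it is computed by nested loops whose pebbles are the runs of an automaton for $g$. This property is PSPACE-complete and the construction is effective, although both $f\le g$ and $f=O(g)$ are undecidable.

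More generally, the growth of $f$ as a function of $g$ is polynomial, quasi-polynomial, exponential or infinite. These four cases are separated by gaps, and one can decide which of them occurs. Finally, both the decidability and the pebble characterization fail over trees.
\end{abstract}

\section{Introduction}

A rational series over $\Nat$ maps a word to the number of accepting runs of a nondeterministic automaton on it. Such series measure the output length of many transducer models, from two-way transducers to marble transducers~\cite{DFG} and the recent expregular functions~\cite{CLO}. They also count the answers to queries of monadic second-order logic (MSO). This paper studies how two of these quantities can be compared, and what a comparison reveals about the underlying machines.

\subparagraph*{Pebbles and growth rates.}
A pebble transducer is a program made of nested loops over the positions of its input. With unary output, it computes a rational series of polynomial growth. Conversely, every rational series of polynomial growth is computed in this way, and the growth rate is computable~\cite{DFG,D21}. Dou\'eneau-Tabot~\cite{D22} describes this class by Cauchy products, and decides when the loops can be made blind to each other, in which case Hadamard products suffice.

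Behind the first of these results lies a reparameterization principle: \emph{a query with polynomially many answers has answers which can be named by tuples of positions}. It has been developed by Boja\'nczyk~\cite{B23}, by Gallot, Lhote and Nguy\^en~\cite{GLN} for set queries on trees, and by Rabinovich~\cite{Rab} for countable chains. In all these works the yardstick is the set of input positions. Hence the principle does not distinguish between series of exponential growth.

\subparagraph*{Comparing rational series.}
For a general yardstick $g$, the usual comparisons are undecidable. This is the case for the containment $f\le g$~\cite{Paz}, and even for $f=O(g)$~\cite{CKMP}. These results are stated for nonnegative rational weights, and clearing denominators transfers them to $\Nat$. We consider the next coarser comparison, which is the usual one in complexity theory: is there a constant $C$ such that $f\le C\,g^{C}$? For instance, one may ask whether the running time of a marble transducer is polynomial in the length of its output.

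\subparagraph*{Class membership problems.}
Our main result (Theorem~\ref{theo:main}) shows that this question is decidable for all rational series, and that a positive answer always has a structural reason. Let $f$ and $g$ count the runs of $\cA$ and $\cB$. If $f\le C\,g^C$, then a finite automaton can name each run of $\cA$ by a bounded tuple of runs of $\cB$. Thus a series which is merely \emph{bounded} by a Hadamard power of $g$ is \emph{computed} by nested loops over the runs of $\cB$. Applied to MSO set interpretations, this changes the loops of a program whose outputs are arbitrary words or structures (Corollary~\ref{cor:interp}).

We also show that the growth of $f$ relative to $g$ falls in one of four classes (Theorem~\ref{theo:four}). In particular, a bound $f\le g^{o(\log\log g)}$ already forces a polynomial bound, and this threshold is sharp. Over trees, the original principle still holds~\cite{GLN}, but we prove that its relative version does not, and that polynomial boundedness is undecidable (Theorem~\ref{theo:trees}).

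The closest earlier decidability result is that of Daviaud, Purser and Tcheng~\cite{DPT} on the big-O problem for max-plus automata. Our pumping patterns are similar to their tractable witnesses, and use the classical idea of stabilizing idempotents, as in the theory of cost functions~\cite{Col}. However, $\log f$ is not a max-plus function: choosing one position among $n$ contributes $\log n$, and the sharp threshold above comes from these terms. The two sources of ambiguity that we use are those of Weber and Seidl~\cite{WS}. Iterable nodes and skeletons in factorization forests are taken from~\cite{D21,D22}. The main new step is the encoding of runs in Lemma~\ref{lem:key}.

\subparagraph*{Outline.}
Section~\ref{sec:prelim} introduces machines whose pebbles are runs. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:patterns} defines pumping patterns and derives the lower bounds and the algorithm. Section~\ref{sec:forests} builds the machine and proves the upper bounds. Section~\ref{sec:trees} deals with trees.

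\section{Preliminaries}
\label{sec:prelim}

Inputs are nonempty words over a finite alphabet $A$. Logarithms are in base $2$.

\subparagraph*{Automata and series.}
An \emph{automaton} $\cA$ has a finite set of states $Q_\cA$, initial and final states $I_\cA,F_\cA\subseteq Q_\cA$, and a finite set of transitions, each with a source, a letter and a target. Parallel transitions are allowed. A run on $w$ is a path of transitions labelled by $w$, and $\Runs_\cA(w)$ is the set of accepting runs. The functions $w\mapsto|\Runs_\cA(w)|$ are the \emph{rational series} over $\Nat$~\cite{BR}.

Throughout the paper, $f$ and $g$ are the series of two automata $\cA$ and $\cB$. We assume that $g(w)\ge1$ for all $w$, which is ensured by adding $1$ to $g$. Nothing is lost, since $f\le Cg^C$ holds for some $C$ if and only if the same is true with $g+1$ and the support of $f$ is included in that of $g$.

\begin{definition}
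The series $f$ is \emph{polynomially bounded} by $g$ if there is $C$ such that $f(w)\le C\,g(w)^C$ for all $w$. The \emph{relative growth} of $f$ with respect to $g$ is
\[
\Phi(n):=\sup\{f(w): g(w)\le n\}\in\Nat\cup\{\infty\}.
\]
\end{definition}

\subparagraph*{Runs as pebbles.}
A run on $w$ can be seen as a colouring of the positions of $w$ by transitions. A relation between $w$, a fixed number of runs on $w$ and an element of a finite set is \emph{regular} if it is definable in MSO over $w$. Equivalently, it is recognized by a finite automaton which reads the word and the runs in parallel. A function is regular if its graph is.

\begin{definition}
A \emph{machine with $k$ $\cB$-pebbles} is a regular function $\lambda$ which maps a word $w$ and $k$ accepting runs of $\cB$ on $w$ to an element of a fixed finite subset of $\Nat$. It computes
\[
w\mapsto\sum_{\sigma_1,\dots,\sigma_k\in\Runs_\cB(w)}\lambda(w,\sigma_1,\dots,\sigma_k).
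\]
\end{definition}

\begin{example}\label{ex:pos}
Let $\cB$ guess at most one position, so that $g(w)=|w|+1$. Machines with $\cB$-pebbles then count MSO-definable tuples of positions. By~\cite{BKL}, they compute the same functions as pebble transducers with unary output.
\end{example}

\begin{example}
On $a^{n_1}b\cdots a^{n_m}b$, let $\cA$ choose one position in every block $a^{n_i}b$. Let $\cB$ do so either in all the odd blocks or in all the even blocks. A run of $\cA$ is named by two runs of $\cB$, hence $f\le g^2$ on these words.
\end{example}

\section{Membership problem for polynomially bounded series}
\label{sec:main}

The following theorem is our main result. Its third item is a finite combinatorial condition, given in Definition~\ref{def:pattern}.

\begin{theorem}\label{theo:main}
The following conditions are equivalent:
\begin{enumerate}
\item\label{it:poly} $f$ is polynomially bounded by $g$;
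\item\label{it:gap} $\Phi$ is finite and $\Phi(n)\le n^{o(\log\log n)}$;
\item\label{it:pat} there is no separating pattern for $\cA$ and $\cB$;
\item\label{it:inj} there are $k\ge1$, a finite set $K$ and a regular function which, for each word $w$, maps $\Runs_\cA(w)$ injectively into $K\times\Runs_\cB(w)^k$;
\item\label{it:mach} $f$ is computed by a machine with $\cB$-pebbles.
\end{enumerate}
Deciding these conditions is PSPACE-complete. When they hold, the injection and the machine can be computed.
\end{theorem}

\begin{proof}
The implication $\ref{it:poly}\Rightarrow\ref{it:gap}$ is immediate. Proposition~\ref{prop:lower} gives $\ref{it:gap}\Rightarrow\ref{it:pat}$, and Proposition~\ref{prop:inj} gives $\ref{it:pat}\Rightarrow\ref{it:inj}$ effectively. For $\ref{it:inj}\Rightarrow\ref{it:mach}$, let $\lambda(w,\sigma_1,\dots,\sigma_k)$ be the number of $\kappa\in K$ such that $(\kappa,\sigma_1,\dots,\sigma_k)$ is in the image of the injection. For $\ref{it:mach}\Rightarrow\ref{it:poly}$, we have $f\le(\max\lambda)\,g^k$. The complexity is given by Proposition~\ref{prop:pspace}.
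\end{proof}

Patterns have a \emph{depth} in $\Nat$ and a \emph{kind}, which is $\Exp$ or $\Unb$. These two data also classify the series which are not polynomially bounded.

\begin{theorem}\label{theo:four}
Exactly one of the following cases occurs, and one can decide which in polynomial space:
\begin{enumerate}
\item $\Phi(n)\le n^{O(1)}$;
\item $n^{\Omega(\log\log n)}\le\Phi(n)\le2^{(\log n)^{O(1)}}$;
\item $2^{n^{\Omega(1)}}\le\Phi(n)\le2^{n^{O(1)}}$;
\item $\Phi(n)=\infty$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The four cases exclude each other. We show that they correspond, in this order, to the following situations:
\begin{itemize}
\item there is no separating pattern;
\item there is one, but none of depth $0$;
\item there is one of depth $0$, but none of depth $0$ and kind $\Unb$;
\item there is one of depth $0$ and kind $\Unb$.
\end{itemize}
The lower bounds are given by Proposition~\ref{prop:lower}, the upper bounds by Theorem~\ref{theo:main} and Proposition~\ref{prop:upper}, and the algorithm by Proposition~\ref{prop:pspace}.
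\end{proof}

\begin{example}
On $a^{n_1}b\cdots a^{n_m}b$, let $f:=\prod_i n_i$ and $g:=2^m+\sum_i2^{n_i}$. Let $f:=0$ and $g:=1$ on the other words. If $g\le n$, then $m$ and all the $n_i$ are at most $\log n$, so $f\le n^{\log\log n}$. Taking $m=n_1=\dots=n_m$ shows that $\Phi(n)=n^{\Theta(\log\log n)}$. Hence the first gap is optimal.
\end{example}

An \emph{MSO set interpretation}~\cite{CL} maps a word to a structure. Its elements are the colourings of the word which satisfy a given MSO formula, and its relations are defined by MSO formulas. Those which output words define the expregular functions~\cite{CLO}.

\begin{corollary}\label{cor:interp}
One can decide whether the output size of an MSO set interpretation on words is polynomially bounded by $g$. This holds if and only if, for some $k$ and $K$, the interpretation is equivalent to one whose elements on input $w$ belong to $K\times\Runs_\cB(w)^k$. Such an interpretation can then be computed.
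\end{corollary}

\begin{proof}
Take a deterministic automaton for the coloured words which are elements, and erase the colours from its transitions. The accepting runs of the resulting automaton $\cA$ are in regular bijection with the elements. If the bound holds, transport the formulas of the interpretation along the injection of Theorem~\ref{theo:main}. The converse follows by counting.
\end{proof}

With $\cB$ as in Example~\ref{ex:pos}, we recover that expregular functions of polynomial growth are polyregular~\cite{GLN}. In that special case, the best value of $k$ is the degree of growth. This is false in general.

\begin{remark}\label{rem:k}
Let $f(w):=|w|_a|w|_b$. Let $\cB$ guess nothing, or two positions labelled $a$, or two positions labelled $b$, so that $g=1+|w|_a^2+|w|_b^2\ge f$. Consider a machine with one $\cB$-pebble on $a^xb^y$, where $x$ and $y$ are positive multiples of a suitable integer. The contribution of the runs which guess in $a^x$ does not depend on $y$, and symmetrically. Its output is thus of the form $\varphi(x)+\psi(y)$, so it does not compute $f$.
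\end{remark}

\section{Pumping patterns}
\label{sec:patterns}

We now work in the disjoint union of $\cA$ and $\cB$, with states $Q$ and transitions $\Delta$. Let $\mu(w)$ be the matrix whose entry $(p,q)$ is the number of runs on $w$ from $p$ to $q$, truncated at $2$. Truncation is a morphism of semirings, so $\mu$ is a morphism from $A^*$ onto a finite monoid $M$. When we compose $m\in M$ with a relation on $Q$, we identify $m$ with its support $\{(p,q):m(p,q)\ne0\}$.

\subsection{Runs over idempotents}

Fix an idempotent $e\in M$, and write $p\to q$ for $e(p,q)\ne0$. This relation is transitive. Furthermore:
\begin{itemize}
\item if $s\to t$, then $s\to p\to p\to t$ for some $p$, since $e=e^{|Q|+2}$ and a long path repeats an inner state;
\item if $p\to q\to p$ with $p\ne q$, then $e(p,p)=2$, since both $p$ and $q$ contribute to $e^2(p,p)$.
\end{itemize}
We distinguish three sorts of steps $p\to q$:
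\begin{itemize}
\item the step is \emph{quiet} if $p=q$ and $e(p,p)=1$;
\item it is \emph{cyclic} if it is not quiet and $q\to p$, in which case $e(p,p)=2$;
\item it is a \emph{transit} if $q\not\to p$.
\end{itemize}
A sequence $q_0\to q_1\to\dots\to q_n$ contains at most $|Q|$ transits, since their sources are distinct. We define two relations included in the support of $e$:
\begin{align*}
\Exp(e)&:=\{(s,t): s\to r\to t\text{ for some } r\text{ with } e(r,r)=2\},\\
\Unb(e)&:=\Exp(e)\cup\{(s,t): s\to p\to p\to q\to q\to t\text{ for some } p\ne q\}.
\end{align*}

\begin{lemma}\label{lem:fork}
Let $s\to r\to r'\to t$. If the step $r\to r'$ is cyclic, then $(s,t)\in\Exp(e)$. If it is a transit, then $(s,t)\in\Unb(e)$.
\end{lemma}

\begin{proof}
In the first case, $e(r,r)=2$ and $s\to r\to t$. In the second case, choose $p$ and $q$ with $s\to p\to p\to r$ and $r'\to q\to q\to t$. Then $p\to q$. Moreover $p\ne q$, since otherwise $r'\to r$.
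\end{proof}

\begin{lemma}\label{lem:count}
Let $v=v_0v_1\cdots v_{n+1}$, where $n\ge1$ and the $v_i$ are nonempty words with $\mu(v_i)=e$. Let $Z$ be the number of runs on $v$ from $s$ to $t$. Assume that these runs have at most $B\ge1$ distinct restrictions to each $v_i$. Then $Z\le B^{n+2}$, and:
\begin{enumerate}
\item if $(s,t)\in\Exp(e)$ then $Z\ge2^n$, and otherwise $Z\le(n+1)^{|Q|}B^{|Q|+2}$;
\item if $(s,t)\in\Unb(e)$ then $Z\ge n$, and otherwise $Z\le B^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound is clear. If $(s,t)\in\Exp(e)$ is witnessed by $r$, we can choose among two loops on $r$ in each of $v_1,\dots,v_n$. If $(s,t)\in\Unb(e)$ is witnessed by $p\ne q$, we can switch from $p$ to $q$ in any one of these factors. This proves the lower bounds.

If $(s,t)\notin\Exp(e)$, then by Lemma~\ref{lem:fork} a run crosses each of $v_1,\dots,v_n$ by a quiet step or by a transit. On a quiet step, the run is determined by its entry state. So the whole run is determined by the indices of its at most $|Q|$ transits, and by its restrictions to these factors, to $v_0$ and to $v_{n+1}$. If $(s,t)\notin\Unb(e)$, there is no such transit either.
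\end{proof}

\subsection{Patterns and their growth}

Given an idempotent $e$ and a relation $R$ included in its support, we set
\[
R^\sharp:=\{(s,t): s\to r,\ r'\to t\text{ and } r'\to r\text{ for some }(r,r')\in R\},
\]
where arrows refer to $e$. This relation is again included in the support of $e$. Intuitively, it contains the pairs between which a step of $R$ can be repeated.

\begin{definition}[Pattern]\label{def:pattern}
A \emph{pattern} of depth $d\ge0$ consists of a kind $\mathsf X\in\{\Exp,\Unb\}$, a word $u\in A^+$ and words $x_0,y_0,\dots,x_d,y_d\in A^*$. Let
\[
m_0:=\mu(x_0uy_0)\quad\text{and}\quad m_j:=\mu(x_j)\,m_{j-1}\,\mu(y_j)\text{ for }1\le j\le d.
\]
We require that $\mu(u),m_0,\dots,m_{d-1}$ are idempotent. The pattern defines the relations
\[
R_0:=\mu(x_0)\circ\mathsf X(\mu(u))\circ\mu(y_0),\qquad
R_j:=\mu(x_j)\circ R_{j-1}^\sharp\circ\mu(y_j),
\]
where composition is read from left to right and $R_{j-1}^\sharp$ is taken with respect to $m_{j-1}$. The pattern is \emph{$\cA$-accepting} if $R_d$ meets $I_\cA\times F_\cA$, and similarly for $\cB$. It is \emph{separating} if it is $\cA$-accepting but not $\cB$-accepting.
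\end{definition}

A pattern describes the words
\[
W_0(N):=x_0\,u^{N+2}\,y_0,\qquad W_j(N):=x_j\,W_{j-1}(N)^{N+2}\,y_j.
\]
We have $\mu(W_j(N))=m_j$ and $|W_j(N)|=O(N^{j+1})$. We let $(\hi(N),\lo(N))$ be $(N,\log N)$ for the kind $\Exp$, and $(\log N,1)$ for the kind $\Unb$.

\begin{lemma}\label{lem:growth}
Fix a pattern, and let $Z_j(s,t)$ be the number of runs on $W_j(N)$ from $s$ to $t$. There is a constant $C$ such that, for all $N\ge2$ and $0\le j\le d$:
\begin{itemize}
\item if $(s,t)\in R_j$, then $\log Z_j(s,t)\ge(N/2)^j\,\hi(N)$;
\item if $(s,t)\notin R_j$, then $Z_j(s,t)\le2^{CN^j\lo(N)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $j$. The fixed words $x_j$ and $y_j$ do not harm the lower bounds, and they multiply the upper bounds by a constant. The case $j=0$ thus follows from Lemma~\ref{lem:count}, with $B=|\Delta|^{|u|}$. For $j\ge1$, let $V:=W_{j-1}(N)$. It is enough to count the runs from $s$ to $t$ on $V^{N+2}$, according to whether $(s,t)\in R_{j-1}^\sharp$. We number the copies of $V$ from $0$ to $N+1$.

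Let $(s,t)\in R_{j-1}^\sharp$ be witnessed by $(r,r')$. We go from $s$ to $r$ on copy $0$. On copies $1$ to $N$, we alternately go from $r$ to $r'$ and from $r'$ to $r$. On the last copy we go to $t$, which is possible from both $r$ and $r'$. This yields at least $Z_{j-1}(r,r')^{N/2}$ runs, as required.

Now let $(s,t)\notin R_{j-1}^\sharp$. If a run crosses one of the copies $1,\dots,N$ by a step in $R_{j-1}$, then this step is a transit. Hence at most $|Q|+2$ copies are crossed by a step in $R_{j-1}$. There are at most $|Q|^{N+1}$ choices for the states between the copies. Given these states, each exceptional copy carries at most $|\Delta|^{|V|}$ runs, and the induction hypothesis applies to the others. The logarithm of the number of runs is therefore at most
\[
O(N)+O(N^j)+(N+2)\,O(N^{j-1}\lo(N))=O(N^j\lo(N)).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
If there is a separating pattern, then $\Phi(n)\ge n^{\Omega(\log\log n)}$. If there is one of depth $0$, then $\Phi(n)\ge2^{n^{\Omega(1)}}$. If there is one of depth $0$ and kind $\Unb$, then $\Phi(n)=\infty$ for all large $n$.
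\end{proposition}

\begin{proof}
By Lemma~\ref{lem:growth}, there are $c,C>0$ such that for all $N\ge2$,
\[
\log f(W_d(N))\ge cN^d\hi(N)\quad\text{and}\quad\log g(W_d(N))\le CN^d\lo(N).
\]
For $d=0$ and the kind $\Unb$, the series $g$ is bounded on these words and $f$ is not. For $d=0$ and the kind $\Exp$, we have $g\le N^C$ and $f\ge2^{cN}$, and we take $N=\lfloor n^{1/C}\rfloor$.

For $d\ge1$ and $n$ large, take the largest $N$ with $CN^d\lo(N)\le\log n$. Then $N^d\lo(N)=\Theta(\log n)$ and $\log N=\Theta(\log\log n)$. Since $\hi(N)\ge\lo(N)\log N$ for large $N$, we get $\log\Phi(n)=\Omega(\log n\log\log n)$.
\end{proof}

\begin{proposition}\label{prop:pspace}
The existence of a separating pattern is PSPACE-complete. The same holds for patterns of depth $0$, and for patterns of depth $0$ and kind $\Unb$.
\end{proposition}

\begin{proof}
We guess the pattern from the inside out, and only store a matrix $m$ and a relation $R$. We first guess the kind and the letters of $u$, check that $\mu(u)$ is idempotent, and set $(m,R):=(\mu(u),\mathsf X(\mu(u)))$. Then we repeatedly perform one of the following moves:
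\begin{itemize}
\item multiply $m$ and $R$ by some $\mu(a)$ with $a\in A$, both on the left or both on the right;
\item if $m$ is idempotent, replace $R$ by $R^\sharp$.
\end{itemize}
We accept if $R$ meets $I_\cA\times F_\cA$ but not $I_\cB\times F_\cB$. For depth $0$, we forbid the second move. This uses polynomial space, and Savitch's theorem removes the nondeterminism.

For hardness, let $\mathcal N$ be a nondeterministic automaton over $A$, and let $\#$ and $c$ be new letters. For $v\in A^*$, set
\[
f(v\#c^n):=n+1\quad\text{and}\quad g(v\#c^n):=1+(n+1)\,|\Runs_{\mathcal N}(v)|,
\]
with $f:=0$ and $g:=1$ on the other words. Both series have automata of polynomial size. If $\mathcal N$ is universal, then $f\le g$, so there is no separating pattern by Proposition~\ref{prop:lower}. Otherwise $\Phi(1)=\infty$, so there is one of depth $0$ and kind $\Unb$ by Proposition~\ref{prop:upper} below. Universality is PSPACE-complete.
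\end{proof}

\section{From patterns to pebbles}
\label{sec:forests}

In this section we assume that some separating patterns are absent, and we describe the runs of $\cA$ on an arbitrary word. The idea is to locate the places where a run makes a choice, and to sort them in boundedly many classes. Each class will be the set of places where two runs of $\cB$ disagree.

\subsection{Factorization forests}

A \emph{$\mu$-forest} of $w$ is an ordered tree whose leaves are the positions of $w$ from left to right, and whose inner nodes have at least two children. We identify a node $v$ with the factor below it. A node with three or more children is called \emph{idempotent}, and all its children must have the same idempotent image under $\mu$.

\begin{theorem}[Simon~\cite{Sim}]
One can compute $h\ge1$ from $|M|$ such that every nonempty word has a $\mu$-forest of height at most $h$.
\end{theorem}

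Such a forest is encoded by labelling each pair of consecutive positions with the depth of their deepest common ancestor. The valid encodings are definable in MSO, and so is the lexicographically least one. From now on, each word is equipped with this forest. A node is specified by its depth and its first position, so MSO formulas can speak of nodes, of their children and of their images under $\mu$.

As in~\cite{D22}, a node is \emph{iterable} if it has siblings on both sides. Its parent is then idempotent, with the same image under $\mu$. The \emph{skeleton} of a node consists of this node together with the skeletons of its first and last children, if it has any. It is a binary tree of height at most $h$.

\subsection{Active nodes}

Let $\rho$ be a run on $w$. We denote by $\rho[v]$ the pair of states in which $\rho$ enters and leaves the node $v$. An iterable node $c$ is \emph{active} if the step $\rho[c]$ is not quiet for $\mu(c)$. The \emph{label} of a node is the shape of its skeleton, in which each node $v$ is decorated with $\rho[v]$, and each leaf also with the transition of $\rho$. The set $K$ of possible labels is finite and independent of $w$.

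\begin{lemma}\label{lem:unique}
A run on $w$ is determined by the label of the root, the set of active nodes and their labels.
\end{lemma}

\begin{proof}
Take two runs with the same data. We show by induction on the height of $c$ that they agree on $c$ whenever $c$ is the root or is active. The positions of $c$ are covered by the leaves of its skeleton and by the iterable children of the nodes of this skeleton. The runs agree on the former, by the label of $c$.

Consider an idempotent node of the skeleton. The two runs leave its first child in the same state, again by the label. We go through its iterable children from left to right, so both runs enter the current child in the same state. If this child is active, they agree on it by induction. Otherwise both follow the unique loop on that state.
\end{proof}

We now sort the active nodes. Let $c$ be active, and let $v_0,\dots,v_\ell=c$ be the path from the root to $c$. The \emph{record} of $c$ consists of its label, of $\ell$, of $m_0:=\mu(v_0)$, and of the following data for each $1\le i\le\ell$:
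\begin{itemize}
\item the image $m_i$ of $v_i$, and the images $a_i$ and $b_i$ of the factors of $v_{i-1}$ to the left and to the right of $v_i$;
\item the \emph{place} of $v_i$, which is one of: first child, last child, iterable child of even rank, iterable child of odd rank;
\item if $v_i$ is iterable, its \emph{mode}. The mode is \emph{loop} if $\rho[v_i]$ is not a transit. It is the number $\nu\le|Q|$ if $v_i$ is the $\nu$-th iterable child of $v_{i-1}$ that $\rho$ crosses by a transit.
\end{itemize}
Records belong to a finite set $\Theta$ which is independent of $w$. Let $X_\theta(\rho)$ be the set of active nodes with record $\theta$. We say that a node \emph{fits} $\theta$ if its depth and the places along its path are those given by $\theta$. This last property does not depend on $\rho$.

\subsection{Encoding the active nodes}

\begin{lemma}\label{lem:key}
Assume that there is no separating pattern. Let $\rho\in\Runs_\cA(w)$ and $\theta\in\Theta$. Then there are $\sigma,\sigma'\in\Runs_\cB(w)$ such that $X_\theta(\rho)$ is the set of nodes which fit $\theta$ and on which $\sigma$ and $\sigma'$ differ.
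\end{lemma}

\begin{proof}
Let $X:=X_\theta(\rho)$. If $X$ is empty, we take $\sigma=\sigma'$, which is possible since $g(w)\ge1$. Otherwise, call a node \emph{relevant} if it is a strict ancestor of a node of $X$. A relevant node of depth $i$ has image $m_i$. We define relations $S_{\ell-1},\dots,S_0$ as follows:
\begin{itemize}
\item $S_{\ell-1}:=\Exp(m_\ell)$ if the mode at depth $\ell$ is loop, and $S_{\ell-1}:=\Unb(m_\ell)$ otherwise;
\item for $1\le i<\ell$, $S_{i-1}:=S_i^\sharp$ (with respect to $m_i$) if the place at depth $i$ is iterable with mode loop, and $S_{i-1}:=a_i\circ S_i\circ b_i$ otherwise.
\end{itemize}
By choosing words for $m_\ell$, the $a_i$ and the $b_i$, and by merging consecutive products, we see that $S_0$ is the final relation of a pattern.

We have $\rho[v]\in S_i$ for every relevant node $v$ of depth $i$. For $i=\ell-1$ this is Lemma~\ref{lem:fork}, because an active node of mode loop is crossed by a cyclic step. For smaller $i$, it follows from the same property for a relevant child of $v$ and from the definition of $S_i$. In particular the pattern is $\cA$-accepting. It is not separating, so $S_0$ contains a pair of $I_\cB\times F_\cB$. It remains to apply the following claim to the root and to this pair.

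\medskip\noindent\textbf{Claim.}
\emph{Let $v$ be a relevant node of depth $i$ and let $(s,t)\in S_i$. There are two runs $\sigma,\sigma'$ on $v$ from $s$ to $t$ such that, among the nodes below $v$ which fit $\theta$, they differ exactly on those of $X$.}

\medskip
We argue by decreasing induction on $i$. Suppose first that $i=\ell-1$. Let $c_0,\dots,c_{n+1}$ be the children of $v$, whose common image is the idempotent $m_\ell$.
\begin{itemize}
\item Assume that $(s,t)\in\Exp(m_\ell)$, with witness $r$. Both runs are in state $r$ between any two children. They follow two different loops on the children which belong to $X$, and coincide on all the other children.
\item Otherwise $(s,t)\in\Unb(m_\ell)$ has witnesses $p\ne q$, and the mode at depth $\ell$ is a number. So exactly one child $c_j$ belongs to $X$. The run $\sigma$ is in state $p$ after each of $c_0,\dots,c_{j-1}$, and in state $q$ after each of $c_j,\dots,c_n$. The run $\sigma'$ visits the same states, except that it is still in state $p$ after $c_j$. This is possible for $j=n$ too, since $p\to t$. We let the runs coincide outside $c_j$ and $c_{j+1}$. They differ on $c_j$, since they leave it in distinct states. Finally $c_{j+1}$ does not fit $\theta$, since it is the last child or has the wrong parity.
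\end{itemize}

Now let $v$ have depth $i-1$, where $1\le i<\ell$. A child of $v$ which is not relevant contains no node of $X$, and we let the two runs coincide on it.
\begin{itemize}
\item Assume that $S_{i-1}$ was defined as $a_i\circ S_i\circ b_i$. Then $v$ has a single relevant child, which is its first child, its last child or its $\nu$-th transit. Choose $(r,r')\in S_i$ with $a_i(s,r)\ne0$ and $b_i(r',t)\ne0$. Apply the induction hypothesis to this child and to $(r,r')$, and extend both runs in the same way on each side.
\item Assume that $S_{i-1}$ was defined as $S_i^\sharp$, and let $(r,r')\in S_i$ witness that $(s,t)\in S_i^\sharp$. The relevant children of $v$ are iterable and their ranks have the same parity, so no two of them are adjacent. Put the state $r'$ after each relevant child, and the state $r$ at all the other boundaries between children. Each relevant child must then be crossed from $r$ to $r'$, and we use the induction hypothesis. Any other child must be crossed by one of the steps $s\to r$, $r\to r$, $r'\to r$, $r\to t$ or $r'\to t$. All of them exist, since $s\to r\to r'\to r$ and $r'\to t$.
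\end{itemize}
This proves the claim and the lemma.
\end{proof}

\begin{proposition}\label{prop:inj}
If there is no separating pattern, one can compute a regular function which maps each $\Runs_\cA(w)$ injectively into $K\times\Runs_\cB(w)^{2|\Theta|}$.
\end{proposition}

\begin{proof}
A \emph{code} of $\rho\in\Runs_\cA(w)$ consists of the label of the root and, for each $\theta\in\Theta$, of two runs as in Lemma~\ref{lem:key}. That lemma shows that every $\rho$ has a code. A code determines all the sets $X_\theta(\rho)$, hence the active nodes and their labels. By Lemma~\ref{lem:unique}, distinct runs have no common code.

Being a code of $\rho$ is effectively definable in MSO. Indeed, this only involves paths of bounded length in the forest, images under $\mu$, parities of ranks and counting up to $|Q|$. We map $\rho$ to its lexicographically least code.
\end{proof}

\subsection{Patterns of depth zero}

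It remains to prove the upper bounds in the second and third cases of Theorem~\ref{theo:four}.

\begin{proposition}\label{prop:upper}
If there is no separating pattern of depth $0$ and kind $\Unb$, then $f\le2^{O(g^h)}$. If there is no separating pattern of depth $0$ at all, then $f\le2^{O((1+\log g)^h)}$.
\end{proposition}

\begin{proof}
Fix $w$ with $f(w)\ge1$. Let $G:=g(w)$ under the first hypothesis, and $G:=1+\log g(w)$ under the second. For a node $v$, let $B(v)\ge1$ be the number of restrictions to $v$ of the accepting runs of $\cA$. This number is $f(w)$ at the root, and at most $|\Delta|$ at a leaf. It is thus enough to show that, for each inner node $v$,
\[
1+\log B(v)=O\bigl(G\,(1+\log B)\bigr),
\]
where $B$ is the maximum of $B(c)$ over the children $c$ of $v$, and the constant is independent of $w$.

This is clear if $v$ has two children. Otherwise, let $v$ have $n+2$ children of image $e$, and write $w=xvy$. Fix one of the at most $|Q|^2$ pairs $(s,t)$ by which an accepting run of $\cA$ crosses $v$. Let $Z$ be the number of runs on $v$ from $s$ to $t$. All of them extend to accepting runs, so Lemma~\ref{lem:count} applies with our value of $B$.

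Suppose that $(s,t)\in\mathsf X(e)$ for some kind $\mathsf X$. Then a child of $v$ and the words $x,y$ form an $\cA$-accepting pattern of depth $0$ and kind $\mathsf X$. If this pattern is not separating, an accepting run of $\cB$ crosses $v$ by a pair of $\mathsf X(e)$. Lemma~\ref{lem:count} then gives $g(w)\ge n$ for the kind $\Unb$, and $g(w)\ge2^n$ for the kind $\Exp$. We conclude as follows.
\begin{itemize}
\item If $(s,t)\notin\Unb(e)$, then $Z\le B^2$.
\item If $(s,t)\in\Unb(e)\setminus\Exp(e)$, then $n\le g(w)$, so $\log Z=O(1+\log g(w)+\log B)$.
\item If $(s,t)\in\Exp(e)$, then $n\le G$ under either hypothesis, so $\log Z\le(G+2)\log B$.\qedhere
\end{itemize}
\end{proof}

\section{Tree automata}
\label{sec:trees}

The definitions of Section~\ref{sec:prelim} also make sense for nondeterministic top-down automata over finite ranked trees. When $g$ is the size of the tree, polynomial boundedness is decidable and is explained by a regular injection~\cite{GLN}. We show that both facts are lost for a general $g$. The reason is that branching can force a nondeterministic automaton to behave like a probabilistic one.

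\begin{theorem}\label{theo:trees}
For tree automata, it is undecidable, and not even semi-decidable, whether $f$ is polynomially bounded by $g$. Furthermore, there are tree automata $\cA$ and $\cB$ such that $f$ is polynomially bounded by $g$, but $f$ is not computed by a machine with $\cB$-pebbles.
\end{theorem}

Our probabilistic automata have rational probabilities and a single initial state. We write $\cP(w)$ for the probability that $\cP$ accepts $w\in A^*$. It is undecidable whether a given $\cQ$ satisfies $\cQ(w)>1/2$ for some $w$~\cite{Paz,GO}. This property is semi-decidable, so its negation is not. The next lemma is the reduction of Gimbert and Oualhadj~\cite{GO} for the value~$1$ problem. We recall it since we need its direction.

\begin{lemma}[\cite{GO}]\label{lem:value}
It is not semi-decidable whether a probabilistic automaton $\cP$ satisfies $\inf_w\cP(w)>0$.
\end{lemma}

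\begin{proof}
Given $\cQ$, we build $\cP$ as follows. It accepts the empty word, and it uses its first input letter to choose a side, $0$ or $1$, uniformly. The rest of the input is cut by separators into rounds, and each round into trials. On each trial, $\cP$ simulates $\cQ$ afresh. At the end of a round, side $0$ stops forever if all the trials of the round were accepted, and side $1$ stops forever if they were all rejected. Finally $\cP$ accepts if it is on side $0$ and has not stopped, or on side $1$ and has stopped. It thus accepts with probability $(1-\alpha_0+\alpha_1)/2$, where $\alpha_i$ is the probability of stopping on side $i$.

If $\cQ\le1/2$ everywhere, then $\alpha_0\le\alpha_1$ and $\cP\ge1/2$. If $z:=\cQ(w)>1/2$ for some $w$, consider $\lceil n/z^n\rceil$ rounds of $n$ trials on $w$. Then $\alpha_0\ge1-(1-z^n)^{n/z^n}$, which tends to $1$, and $\alpha_1\le(n+1)((1-z)/z)^n$, which tends to $0$. Hence $\inf\cP=0$.
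\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:trees}]
Let $\cP$ be a probabilistic automaton, and let $d\ge2$ be a common denominator of its probabilities. There is a function $\delta$ such that $\cP$, when reading $a$ in state $s$, moves to $\delta(s,a,i)$ for a uniformly chosen $i\in\mathbb Z/d\mathbb Z$.

We consider trees in which the letters of $A$ have arity $d$, with an additional unary symbol $\gamma$ and a leaf symbol $\bot$. Let $f(t):=2^{|t|_\gamma}$. The automaton $\cB$ has the states and the initial state of $\cP$, and behaves as follows in state $s$:
\begin{itemize}
\item on $a\in A$, it has one transition for each \emph{shift} $j\in\mathbb Z/d\mathbb Z$, which sends $\delta(s,a,i+j)$ to the $i$-th child;
\item on $\gamma$, it sends $s$ to the child, by two parallel transitions if $s$ is final in $\cP$ and by one transition otherwise;
\item on $\bot$, it has one transition.
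\end{itemize}
We claim that $f$ is polynomially bounded by $g$ if and only if $\inf\cP>0$.

Assume that $\cP\ge\varepsilon>0$. Given a tree $t$, choose all the shifts independently and uniformly. The state of a $\gamma$-node is then distributed like the state of $\cP$ after reading the letters of $A$ above this node. It is thus final with probability at least $\varepsilon$. So for some choice of shifts, at least $\varepsilon|t|_\gamma$ of the $\gamma$-nodes carry a final state. This gives $g(t)\ge f(t)^\varepsilon$.

Conversely, assume that $f\le Cg^C$ and let $w\in A^*$. Take the complete $d$-ary tree whose successive levels are labelled by the letters of $w$, and attach $\gamma^n(\bot)$ at each of its $L:=d^{|w|}$ ends. A shift only permutes the states sent to the children. Therefore, whatever the shifts, exactly $L\,\cP(w)$ of the ends receive a final state. On this tree, $f=2^{nL}$ and $g=D\,2^{nL\cP(w)}$, where $D$ is the number of choices of shifts and does not depend on $n$. Letting $n$ grow yields $\cP(w)\ge1/C$.

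The first statement now follows from Lemma~\ref{lem:value}. For the second one, note that being computed by a machine with $\cB$-pebbles is semi-decidable. Indeed, one can enumerate the machines, each of them effectively computes a rational tree series, and the equality of such series is decidable~\cite{Sei}. This property implies polynomial boundedness. Since the latter is not semi-decidable, the converse implication fails.
\end{proof}

\section{Outlook}

Over words, the link between growth rates and pebbles does not depend on pebbles being positions: it holds for the runs of any automaton. It makes polynomial boundedness decidable for all rational series over $\Nat$.

Several questions are not solved here. Our construction uses many pebbles, and Remark~\ref{rem:k} shows that the least number is not given by the exponent of the bound. We do not know whether it is computable. Over trees, it may still be decidable whether $f$ is computed by a machine with $\cB$-pebbles. Finally, our results only compare the sizes of the outputs of two expregular functions, and they do not decide whether these outputs are equal.

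\end{document}
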